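# Recovering Brownian dynamics in Monte Carlo simulations of strongly attractive particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a "flexible-move" Monte Carlo (FMMC) algorithm for hard particles with strong, short-ranged attractions. Like virtual-move Monte Carlo (VMMC), it satisfies detailed balance and takes steps longer than the range of the attraction. Unlike VMMC, it deforms clusters as it moves them. We prove that for step length $\Delta$ its transition operator differs from that of Brownian dynamics by $O(\Delta)$ in operator norm. The bound holds for all times $t\ge1$, and is uniform in the depth, width and radial shape of wells narrower than a fixed fraction of $\Delta$. Bonds may form and break, attractions may be patchy, and the mobility may include hydrodynamic interactions. We assume that contacts are never redundant, and our constants depend on the number of particles. We also prove that VMMC has no such property: on a ring of four discs, the number of moves it needs diverges as the wells become narrow and deep.

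## I. Introduction

Metropolis Monte Carlo approximates Brownian dynamics when the energy changes little in one step [1,2]. For colloids and proteins this condition is severe. Their attractions have a range $\delta$ much smaller than a particle, and steps that resolve $\delta$ need of order $\delta^{-2}$ moves to carry a particle across its own diameter.

Whitelam and Geissler [3] addressed this problem with VMMC, which uses trial displacements to select a cluster and then moves that cluster rigidly. Its step length $\Delta$ may exceed $\delta$. The method has since been refined [4–6]. Detailed balance is exact, but the evidence for dynamical accuracy consists of a two-particle expansion and numerical comparisons. Whitelam [5] cautions that accuracy is not guaranteed, and that large steps slow relaxation within clusters.

A ring of four bonded discs shows the difficulty. Under Brownian dynamics the ring shears freely while its bond lengths stay nearly fixed. A randomly chosen rigid move of part of the ring almost always breaks a bond. The shear mode is therefore trapped, much as cluster diffusion is trapped under single-particle moves.

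Other methods solve parts of the problem. In the limit $\delta\to0$ the dynamics formally becomes a sticky diffusion on intersecting contact manifolds [7], whose equilibrium distribution can be sampled by Holmes-Cerfon's algorithm [8]. Its dynamics has been approximated by lattice walks at flat boundaries [9,10]. Recent time-stepping schemes are proved to have weak order one in one dimension, for smooth observables and finite times [11,12]. Laurent's integrator [13] is accurate uniformly in stiffness, but concerns a fixed constraint manifold. The many-particle projection method of Martin, Duluard and Merlet [14] treats irreversible bonds. Its authors note that reversible bonds and hydrodynamic mobilities require further ingredients.

Here we construct an algorithm that has the exact Boltzmann distribution of the finite-range potential, together with a dynamical error bound that does not deteriorate as wells become deep or narrow. To our knowledge no such bound has been proved for a many-particle method with reversible bonds.

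Section II describes the algorithm and Section III states the error bound. Section IV establishes the failure of VMMC on the ring, and Section V discusses cost and limitations. The Appendices prove the error bound. All results are analytical.

## II. A "flexible-move" Monte Carlo cluster algorithm

### A. Particles with short-ranged attractions

Let $x$ denote the positions, and if needed the orientations, of $N$ particles in a periodic box. The configuration space is compact, of dimension $n$. We write $x\oplus v$ for the result of translating and rotating the particles by the components of $v\in\mathbb R^n$, and $\ominus$ for the local inverse of this operation. We set $k_{\rm B}T=1$.

Each pair $b$ has a *gap* $g_b(x)$, the distance between its surfaces. Hard cores confine $x$ to $\Omega=\{g_b\ge0\text{ for all }b\}$, where the Boltzmann density is

$$\pi(x)\propto e^{-U(x)}\prod_b w_b(g_b(x),x),\qquad w_b(r,x)=1+f_b(r,x).\tag{1}$$

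Here $f_b$ is the Mayer function of the short-ranged well, and $U$ contains all other interactions. Let $M(x)$ be the mobility matrix and $\ell$ a small length. We make three assumptions.

* **(A1)** The gaps are smooth, $M$ is smooth and positive definite, and $U$ is Lipschitz.
* **(A2)** At each point of $\Omega$, the gradients of the vanishing gaps are linearly independent.
* **(A3)** Each $f_b(r,x)$ is nonnegative, bounded, unimodal in $r$, and zero for $r>\ell$. It satisfies $|\nabla_x f_b|\le\Lambda f_b$ at fixed $r$.

Only small values of the gaps matter, so they may be smoothed elsewhere. For spheres, Sard's theorem shows that (A2) holds for almost every choice of the pairwise contact distances.

No estimate below depends on the bound on $f_b$. Assumption (A3) admits square wells, wells of any width $\delta\le\ell$, and $f_b=0$. The constant $\Lambda$ controls only the angular variation, and vanishes for isotropic wells. The patchy square well of Ref. [3] is of this form.

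Brownian dynamics is the reversible diffusion with Dirichlet form

$$\mathcal E(u)=\int_\Omega|\nabla u|^2\,\pi\,dx,\qquad |\nabla u|^2=du\cdot M\,du,\qquad u\in H^1(\Omega).\tag{2}$$

We write $-A$ for its generator. Thus $Au=-\pi^{-1}\operatorname{div}(\pi M\,du)$, with reflection at the hard cores.

### B. Making collective moves that deform clusters

The step length is $\Delta=K\ell$, where $K\ge1$ is fixed. Define

$$p(r)=\begin{cases}1,&0\le r\le\ell,\\ 1/2,&\ell<r\le2\ell,\\0,&\text{otherwise,}\end{cases}\qquad 
\mu_b(r|x)=\frac{p(r)w_b(r,x)}{\kappa_b(x)},\qquad \kappa_b(x)=\int p\,w_b\,dr.\tag{3}$$

The length $\kappa_b$ measures the stickiness of pair $b$. One move from $x$ proceeds as follows.

1. Link each pair independently with probability $p(g_b(x))$. Let $G$ be the set of links, and put $k=n-|G|$.
2. Draw $v$ uniformly from the $k$-dimensional ellipsoid
$$\{v:\ dg_b(v)=0\ \text{for }b\in G,\quad v\cdot M^{-1}v\le(k+2)\Delta^2\}.$$
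3. For each $b\in G$ draw a new gap $r_b$ from $\mu_b(\cdot|x)$. Find the small multipliers $\lambda_b$ for which
$$x'=x\oplus\Big(v+\sum_{b\in G}\lambda_bM\,dg_b\Big)\quad\text{satisfies}\quad g_b(x')=r_b\ \ (b\in G).$$
4. Accept $x'$ with probability
$$\min\left\{1,\frac{\pi_G(x')\,q_G(x',x)}{\pi_G(x)\,q_G(x,x')}\right\},\qquad \pi_G=\pi\prod_{b\in G}p(g_b)\prod_{b\notin G}(1-p(g_b)).$$

The proposal density $q_G(x,x')$ is explicit. The vector $v$ is recovered by projecting $x'\ominus x$ along the vectors $M\,dg_b$. Then $q_G$ is the joint density of $(v,r)$ times the Jacobian of $x'\mapsto(v,r)$. By (A2) and the inverse function theorem, this map is a diffeomorphism on a ball of fixed radius about $x$. Step 3 therefore has a unique small solution when $\Delta$ is small.

The use of random links follows Swendsen and Wang [15]. The projection and its Metropolis correction follow manifold Monte Carlo [16,8].

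The equilibrium flux of accepted moves is

$$J=\sum_GJ_G,\qquad J_G(x,x')=\min\{\pi_G(x)q_G(x,x'),\ \pi_G(x')q_G(x',x)\}.\tag{4}$$

It is symmetric, so detailed balance holds exactly.

The covariance of $v$ is $\Delta^2$ times the mobility of the system with the gaps in $G$ constrained. Translation, rotation and deformation of clusters thus occur at rates set by $M$, without cluster-size cutoffs or damping factors. Binding and unbinding need no separate move. A pair with $\ell<g_b\le2\ell$ may be linked and sent into the well, or left unlinked to diffuse away.

We attempt moves at the times of a Poisson process of rate $2/\Delta^2$. The resulting generator $-A_\Delta$ has Dirichlet form

$$\mathcal E_\Delta(\psi)=\Delta^{-2}\iint(\psi(x')-\psi(x))^2J(x,x')\,dx\,dx'.\tag{5}$$

## III. Dynamical accuracy for wells of any depth

Norms and inner products refer to $L^2(\pi)$. Let $\lambda_j$ and $\lambda_j^\Delta$ be the relaxation rates (min–max values) of $A$ and $A_\Delta$, in increasing order.

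**Theorem 1.** *Fix $\Lambda$, and fix $M$, $U$ and the gaps, satisfying (A1) and (A2). There is $K_0$ such that, for each $K\ge K_0$, there are constants $C$ and $\Delta_0$ with the following property. For all $\Delta\le\Delta_0$, all wells satisfying (A3) with $\ell=\Delta/K$, and all $t>0$,*

$$\big\|e^{-tA_\Delta}-e^{-tA}\big\|\le C\Delta\,(1+t^{-1/2}).\tag{6}$$

*Moreover, whenever $C\Delta(1+\sqrt{\lambda_j})\le1$,*

$$|\lambda_j^\Delta-\lambda_j|\le C\Delta\,(1+\sqrt{\lambda_j})\,\lambda_j.\tag{7}$$

For $t\ge1$, Equation (6) bounds the error of every equilibrium time-correlation function by $2C\Delta$ times the norms of the two observables. These observables need not be smooth, so bond indicators are included. Equation (7) controls *relative* errors. It therefore applies to rearrangements whose rates are exponentially small in the binding energy.

The theorem also applies away from equilibrium. From an initial density $\pi_0$, the total variation error at any $t\ge1$ is at most $C\Delta\|\pi_0/\pi\|$. If $\pi_0$ is bounded, as for a dispersed initial state, then $\|\pi_0/\pi\|^2\le C\prod_b(1+\max_x\kappa_b)$. This stays bounded as $\delta\to0$ at fixed stickiness.

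The proof compares the two Dirichlet forms. They agree to relative order $\Delta$ except in a thin shell just outside the wells, where the algorithm makes errors of order one. We show that this shell carries only an $O(\Delta)$ part of the Dirichlet energy, whatever the stickiness. We borrow the smoothing kernel of Burago, Ivanov and Kurylev [17] and the idea of one-sided shifts from Savaré [18]. Our exponentially distributed shift is related to Warren's representation of sticky Brownian motion [19].

## IV. Application to a ring of four discs

Consider four discs of unit diameter in a periodic square of side 10, with $M=1$ and $U=0$. The pairs 12, 23, 34 and 41 have square wells of width $\delta$ and Boltzmann factor $\kappa/\delta$, with $\kappa\ge1$. The other two pairs are hard. The distance $r_{13}$ measures the shape of the ring.

This system satisfies (A2). A linear dependence among contact gradients would be a balanced set of nonzero contact forces. Each corner of the convex hull of the loaded discs would need three contacts, and there would be at least three corners. All six pairs would then touch, which is impossible.

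By a *rigid-move scheme* we mean a chain obeying detailed balance in which each accepted move does one of two things to a subset of discs.

* It translates the subset by a vector $a$, drawn independently of the configuration, with $|a|\le\Delta$ and density at most $C/(\Delta|a|)$.
* It rotates the subset through an angle of at most $\Delta$ about the centre of one of its members.

The subset may be chosen by any rule. This class includes the VMMC algorithm of Section II of Ref. [3], run with translations and rotations.

**Theorem 2.** *Let $\Delta$ be small and $\delta\le\Delta$. In equilibrium, the mean-square change of $r_{13}$ after $m$ moves of a rigid-move scheme is at most*

$$Cm\,(\delta\Delta+\Delta^2/\kappa).\tag{8}$$

*Under Brownian dynamics its mean-square change in unit time is at least $c>0$. The constants do not depend on $\delta$, $\kappa$ or $\Delta$.*

*Proof.* Configurations with all four bonds have weight at least $c\kappa^4$, and the others have weight at most $C\kappa^3$. Moves that start or end with an open ring thus have probability at most $C/\kappa$. Each changes $r_{13}$ by at most $C\Delta$, so together they contribute at most $C\Delta^2/\kappa$.

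Now suppose the ring is closed before and after the move. Only a proper subset can change $r_{13}$, and there are finitely many subsets. For a translation, some bond has exactly one moving end. Preserving it confines $a$ to a region of area at most $C\delta\Delta$, so translations contribute at most $C\delta\Delta$.

For a rotation about disc $i$, the subset must contain another disc. Hence some bond joins a moving disc $j\ne i$ to a stationary disc. These three discs are vertices of a near-rhombus with angles between about $60^\circ$ and $120^\circ$, so they are uniformly non-collinear. A small rotation through $\theta$ changes the bond length by at least $c|\theta|$. This forces $|\theta|\le C\delta$, and rotations contribute at most $C\delta^2$.

This proves (8) for $m=1$. The general case follows from the spectral theorem, since $1-\lambda^m\le m(1-\lambda)$ on $[-1,1]$.

For Brownian dynamics, $1-e^{-\lambda}\ge\lambda/(1+\lambda)$ shows that the mean-square change is at least

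$$2\inf_u\big\{\|r_{13}-u\|^2+\mathcal E(u)\big\}.$$

Near a square configuration, use as coordinates $r_{13}$, the four gaps, and three coordinates for rigid placement. Restrict the gaps to $[0,\delta]$ and the other coordinates to fixed intervals. This box has probability at least $c$, and $\pi$ is comparable to a constant on it. Along each segment in the $r_{13}$ direction, $\inf_u\int[(r-u)^2+u'^2]\,dr$ is the same positive number. Integrating over segments completes the proof. ∎

A free disc needs of order $\Delta^{-2}$ moves to diffuse a unit distance. In that many moves, the bound (8) is $C(\delta/\Delta+1/\kappa)$. At any fixed step length, VMMC therefore freezes the ring as the wells become narrow and deep. In the same limit, Theorem 1 shows that FMMC reproduces the Brownian mean-square change to within $O(\Delta)$.

## V. Conclusions

We have shown that a Monte Carlo algorithm can take steps longer than the range of attraction, obey detailed balance, and reproduce Brownian dynamics with a controlled error.

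For a tolerance $\epsilon$, FMMC needs $O(\epsilon^{-2})$ moves per unit time for every well of width $\delta\le c\epsilon$. Resolving the well requires of order $\delta^{-2}$ steps, and VMMC requires at least $c/(\delta\Delta)$ moves to relax a strongly bound ring. An FMMC move is more expensive than a VMMC move. It involves $n\times n$ linear algebra, one-dimensional draws from $\mu_b$, and the solution of step 3, which our analysis takes to be exact. Newton's method reaches precision $\eta$ in that step in $O(\log\log(1/\eta))$ iterations.

The result has limits. All particles move at once, and $C$ and $\Delta_0$ depend on $N$. Assumption (A2) excludes redundant contacts, such as those in large close-packed clusters of identical spheres. For patchy wells, uniformity in depth holds at fixed $\Lambda$. Singular lubrication mobilities are not covered. Finally, the nonequilibrium bound weakens when the initial state is very improbable in equilibrium.

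## Appendix A: The flux generated by a move

Below, $c$ and $C$ are positive constants independent of $\Delta$ and of the wells, and $\asymp$ denotes equality up to such factors. We take $\Delta$ small. All inequalities are homogeneous in $\pi$, so we drop its normalization.

By (A3), the functions $w_b(r,x)$, $\kappa_b(x)$ and $\mu_b(r|x)$ change by a factor $1+O(\Delta)$ when the argument $x$ moves by $O(\Delta)$. They change by a bounded factor over the whole space. We call such dependence *slow*; $M$ and $e^{-U}$ are also slow. When constant factors do not matter, we freeze the slow argument at a fixed configuration and omit it. Note that

$$\kappa_b\asymp\int_0^\ell w_b\,dr\ge c\Delta.$$

Products over a set carry that set as a subscript, as in $\kappa_G=\prod_{b\in G}\kappa_b$.

By (A2), finitely many charts cover $\Omega$ with the following property. In each chart a set $\Gamma$ of gaps serve as coordinates, $x_b=g_b$, and all other gaps exceed a fixed $r_0>0$. There $\Omega=\{x_b\ge0,\ b\in\Gamma\}$ and $\pi=\varrho\,w_\Gamma$, with $\varrho\asymp1$ slow. Let $\chi_\alpha$ be a subordinate smooth partition of unity. Local estimates are made in a fixed neighbourhood of the support of $\chi_\alpha$.

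For $G\subset\Gamma$, let $F$ index the remaining $k$ coordinates, and put

$$T_G=M_{FG}M_{GG}^{-1},\qquad S_G=M_{FF}-T_GM_{GF},\qquad z_G(x)=x_F-T_G(x)\min(x_G,2\ell),$$

where the minimum is componentwise. Completing the square gives

$$|\nabla u|^2\ge\partial_Fu\cdot S_G\,\partial_Fu,\qquad |\nabla(a\cdot z_G)|^2=(1+O(\Delta))\,a\cdot S_Ga.\tag{9}$$

The second identity holds for any constant vector $a$, wherever all components of $x_G$ are below $2\ell$. Let

$$\mathcal B_G(x)=\{\zeta:\zeta\cdot S_G^{-1}\zeta\le(k+2)\Delta^2\}.$$

A uniform point of this ellipsoid has covariance $\Delta^2S_G$.

Divide the chart into cubic *cells* of side $\ell$, aligned with the origin. The *type* of a point or cell is the set $H$ of $b\in\Gamma$ for which $x_b\le\ell$. A cell $Q$ of type $H$ has mass

$$\pi(Q)\asymp\kappa_H\Delta^{n-|H|}.\tag{10}$$

**Lemma 1.** *(a) Let $\pi_G(x)>0$, $\zeta=z_G(x')-z_G(x)$ and $o(x)=\prod_{b\notin G}(1-p(g_b(x)))$. For $x'\in\Omega$,*

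$$J_G(x,x')=(1+O(\Delta))\,\pi_G(x)\,\mu_G(x'_G|x)\,\min\Big\{1,\frac{o(x')}{o(x)}\Big\}\frac{\iota}{|\mathcal B_G(x)|}.\tag{11}$$

*Here $\iota\in\{0,1\}$ equals one if $\zeta\in(1-C\Delta)\mathcal B_G(x)$, and zero if $\zeta\notin(1+C\Delta)\mathcal B_G(x)$. In particular, moves have length at most $C_1\Delta$.*

*(b) If $K\ge K_0$ and the cells $Q,Q'$ coincide or share a face, then on $Q\times Q'$*

$$J(x,x')\ge c\,\frac{\pi(x)\pi(x')}{\max\{\pi(Q),\pi(Q')\}}.\tag{12}$$

*Proof.* In the chart, projection along the vectors $M\,dg_b$ sends a tangent vector $a$ to $(0,a_F-T_Ga_G)$. Also $(M^{-1})_{FF}=S_G^{-1}$. Thus $v_F$ is uniform in $\mathcal B_G(x)$ and equals $\zeta+O(\Delta^2)$, and the map $x'\mapsto(x'_G,v_F)$ has Jacobian $1+O(\Delta)$. The reverse move has $v_F=-\zeta+O(\Delta^2)$.

Since $(1-p)w_b=1-p$, we have

$$\pi_G(x)=\varrho(x)\,\kappa_G(x)\,\mu_G(x_G|x)\,o(x).$$

Both entries of the minimum in (4) therefore contain the two factors $\mu_G(x_G|\cdot)$ and $\mu_G(x'_G|\cdot)$. The remaining factors, apart from $o$ and the indicators, are slow. This gives (11).

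For (b), let $G$ be the union of the two types. At both points the gaps in $G$ are at most $2\ell$ and the others exceed $\ell$. We have $|\zeta|\le C\ell$ with $C$ independent of $K$, so $\zeta\in\frac12\mathcal B_G$ for $K\ge K_0$. Equation (11) gives

$$J_G\ge \frac{c\,\pi(x)\pi(x')}{\kappa_G\Delta^{n-|G|}},$$

and (10) completes the proof. ∎

## Appendix B: Comparing Monte Carlo and Brownian dynamics

Define the *shell* and its contribution to the Monte Carlo form:

$$\Sigma_L=\{x\in\Omega:\ \ell<g_b(x)\le L\Delta\text{ for some }b\},$$

$$\mathcal D(\psi)=\Delta^{-2}\iint_{x\in\Sigma_L}(\psi(x')-\psi(x))^2J\,dx\,dx'.$$

The constant $L$ is fixed in Lemma 2. Clearly $\mathcal D\le\mathcal E_\Delta$.

### 1. Smoothing a Monte Carlo observable

**Lemma 2.** *There are constants $L$ and $C_*$ such that every $\psi\in L^2$ has an approximation $\tilde\psi\in H^1$ with*

$$\|\tilde\psi-\psi\|^2\le C\Delta^2\mathcal E_\Delta(\psi),\qquad \mathcal E(\tilde\psi)\le(1+C\Delta)\mathcal E_\Delta(\psi)+C_*\mathcal D(\psi).$$

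*Proof.* Work first in one chart. For $G\subset\Gamma$ put $R=(1-C\Delta)\sqrt{k+2}\,\Delta$, with $C$ from Lemma 1(a). Let $\psi_G(x)$ be the average of $\psi(x')$ when $x'_G$ has density $\mu_G(\cdot|x)$ and, independently, $\zeta=z_G(x')-z_G(x)$ has density

$$\frac{k+2}{2R^2\,|\mathcal B|}\,\big(R^2-\zeta\cdot S_G(x)^{-1}\zeta\big)_+ .\tag{13}$$

Here $\mathcal B$ is the support of (13). Enlarging $C_1$ if necessary, $|x'_F-x_F|\le C_1\Delta$.

Put $L_1=C_1+3$. Let $\theta(r)$ fall linearly from one to zero between $L_1\Delta$ and $(L_1+1)\Delta$, and be constant elsewhere. Define

$$\psi_\alpha=\sum_{G\subset\Gamma}\theta_G\psi_G,\qquad \theta_G=\prod_{b\in G}\theta(x_b)\prod_{b\in\Gamma\setminus G}(1-\theta(x_b)).$$

On the support of $\theta_G$, the averaging keeps all gaps outside $G$ above $2\ell$. Hence $\psi_\alpha$ is well defined and Lipschitz.

*Outside $\Sigma_{L_1+1}$.* At a point of type $G$ we have $\psi_\alpha=\psi_G$. Let $\langle\cdot\rangle$ denote the average with $x'_G\sim\mu_G(\cdot|x)$ and $\zeta$ uniform in $\mathcal B$. Write $\Psi=\psi(x')-\psi(x)$. The kernel has unit mass, so we may subtract $\psi(x)$ before differentiating it. Differentiation through $z_G(x)$ gives the covector $a\cdot dz_G$, where

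$$a=\frac{k+2}{R^2}\,\langle S_G^{-1}\zeta\,\Psi\rangle,\qquad a\cdot S_Ga\le\frac{k+2}{R^2}\,\langle\Psi^2\rangle .$$

The inequality follows from Cauchy–Schwarz and $\langle\zeta\zeta^{\mathsf T}\rangle=R^2S_G/(k+2)$. Derivatives of the slow coefficients add at most $C\langle|\Psi|\rangle$. Equations (9) and (11) now give

$$\pi(x)|\nabla\psi_\alpha(x)|^2\le(1+C\Delta)\,\Delta^{-2}\int\Psi^2J(x,x')\,dx'.\tag{14}$$

Similarly, $\pi(\psi_\alpha-\psi)^2\le C\int\Psi^2J\,dx'$.

*Inside $\Sigma_{L_1+1}$.* Direct differentiation gives

$$\Delta^2|\nabla\psi_\alpha|^2+(\psi_\alpha-\psi)^2\le C\sum_G\int_{|x'_F-x_F|\le C_1\Delta}\Psi^2\,\mu_G(x'_G)\,\Delta^{|G|-n}\,dx',\tag{15}$$

where the sum is over $G$ with $x\in\operatorname{supp}\theta_G$.

For two cells, let $d(Q,Q')^2$ be the mean of $\Psi^2$ when $x$ and $x'$ are drawn independently from $\pi$ conditioned on $Q$ and $Q'$. Minkowski's inequality shows that $d$ obeys the triangle inequality.

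Suppose $x\in Q$ and $x'\in Q'$ in (15), with types $H$ and $H'$. Both types are subsets of $G$. The kernel in (15) is at most

$$C\,\frac{\pi(x')}{\pi(Q')}\prod_{b\in H\setminus H'}\frac{\Delta}{\kappa_b}.$$

After integration against $\pi(x)$, this pair of cells contributes at most $C\omega\,d(Q,Q')^2$, where

$$\omega=\kappa_{H\cap H'}\,\Delta^{n-|H\cap H'|}.$$

Join $Q$ to $Q'$ by a monotone path of face-adjacent cells, changing one coordinate at a time. Change last a gap coordinate that places $x$ in $\Sigma_{L_1+1}$. If $Q=Q'$, use the single pair $(Q,Q)$. The path has bounded length. Every cell on it has type containing $H\cap H'$, and hence has mass at least $c\omega$. With $L=L_1+C_1+4$, every step of the path starts in $\Sigma_L$. By (12),

$$\omega\,d(Q,Q')^2\le C\sum_i\iint_{Q_i\times Q_{i+1}}\Psi^2J\,dx\,dx'.$$

Each pair of cells is used a bounded number of times. The integral of (15) over $\Sigma_{L_1+1}$ is therefore at most $C\Delta^2\mathcal D(\psi)$.

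*Joining the charts.* Put $\tilde\psi=\sum_\alpha\chi_\alpha\psi_\alpha$. The $L^2$ bound follows from the two local bounds. Since $\sum_\alpha\nabla\chi_\alpha=0$,

$$\nabla\tilde\psi=\sum_\alpha\chi_\alpha\nabla\psi_\alpha+\sum_\alpha(\psi_\alpha-\psi)\nabla\chi_\alpha .$$

Apply $|a+b|^2\le(1+\Delta)|a|^2+(1+\Delta^{-1})|b|^2$. The second sum costs at most $C\Delta\mathcal E_\Delta(\psi)$. Convexity, (14) and the shell estimate bound the first. ∎

### 2. The Dirichlet energy inside a well

Write $\mathcal E_b(u)=\int_{g_b\le\ell}|\nabla u|^2\pi\,dx$.

**Lemma 3.** *For $u$ in the domain of $A$,*

$$\mathcal E_b(u)\le C\kappa_b\big(\mathcal E(u)+\|Au\|\,\mathcal E(u)^{1/2}\big).$$

*Proof.* Let $\xi=\sum_\alpha\chi_\alpha\,\partial/\partial x_b$, summed over the charts in which $g_b$ is a coordinate. Let $\Phi_s$ be its flow. For $s\ge0$ the flow preserves $\Omega$. It never decreases $g_b$, and increases it at unit speed while $g_b<r_0$. It fixes every other gap that is below $r_0$.

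Put $\bar w(r)=\sup_xw_b(r,x)$ and $a=2\int_0^\ell\bar w\,dr\asymp\kappa_b$. Let $s$ be exponentially distributed with mean $a$, and set $\bar u=\mathbb E\,u\circ\Phi_s$.

The flow distorts the metric, the volume and the slow factors by at most $e^{C_2s}$ in total. Jensen's inequality and a change of variables give

$$\mathcal E(\bar u)\le\int|\nabla u|^2\,\frac{m}{w_b}\,\pi\,dx,\qquad m(x)=\mathbb E\big[e^{C_2s}\,\bar w(g_b(\Phi_{-s}x))\,\mathbf 1_{\Phi_{-s}x\in\Omega}\big].\tag{16}$$

If $C_2a>1/2$, the lemma follows from $\mathcal E_b\le\mathcal E$. Otherwise put $\gamma=1/a-C_2>0$. The backward orbit of $x$ has $\bar w=1$ until some time $s_0\in[0,\infty]$. It then crosses the well at unit speed and leaves $\Omega$. Therefore

$$m(x)\le\frac1a\Big(\frac{1-e^{-\gamma s_0}}{\gamma}+\frac a2e^{-\gamma s_0}\Big)\le\frac{1-\frac12e^{-\gamma s_0}}{1-C_2a}.$$

Inside the well $s_0=0$, and everywhere $w_b\ge1$. Hence

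$$\mathcal E(\bar u)\le(1+Ca)\big(\mathcal E(u)-\tfrac12\mathcal E_b(u)\big).$$

Integration by parts in $s$ gives $\bar u-u=a\,\mathbb E(\xi u)\circ\Phi_s$. The same bound on $m$ then gives $\|\bar u-u\|^2\le Ca^2\mathcal E(u)$. Finally, convexity gives

$$\mathcal E(\bar u)\ge\mathcal E(u)+2\langle Au,\bar u-u\rangle .$$

Combining the last three inequalities proves the lemma. ∎

### 3. Flattening a Brownian observable across the shell

Write $\mathcal R(u)=\sum_b(\Delta/\kappa_b)\,\mathcal E_b(u)$.

**Lemma 4.** *Every $u\in H^1$ has an approximation $\tilde u\in L^2$ with $\|\tilde u-u\|^2\le C\Delta^2\mathcal E(u)$ and*

$$\mathcal E_\Delta(\tilde u)\le(1+C\Delta)\mathcal E(u)+C\mathcal R(u),\qquad \mathcal D(\tilde u)\le C\Delta\mathcal E(u)+C\mathcal R(u).$$

*Proof.* The construction is linear and $\mathcal E_\Delta$ is a bounded form, so by density we may take $u$ smooth.

Let $\nu_b(\rho|x)$ be the probability density on $[0,\ell]$ proportional to $f_b(\rho,x)+\ell/\kappa_b$, with $\kappa_b$ frozen. Its dependence on $x$ is slow. Its normalizing constant $\int f_b+\ell^2/\kappa_b$ is $\asymp\kappa_b$, as one checks separately for $\int f_b\ge\ell$ and $\int f_b<\ell$. With $W_b=\int_0^\ell w_b=\int f_b+\ell$, it follows that on $[0,\ell]$

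$$\nu_b\le Cw_b/\kappa_b,\qquad 1+W_b\nu_b\le w_b\,(1+C\Delta/\kappa_b).\tag{17}$$

In a chart, let $x$ have type $G$. Define $Y(x)$ by starting from the point with $G$-coordinates $0$ and $F$-coordinates $z_G(x)$, and subtracting $L_2\Delta$ from every gap coordinate. Choose $L_2$ so large that $Y_b(x)<0$ whenever $x_b\le(L+C_1)\Delta$.

For $\rho\in[0,\ell]^\Gamma$, let $y\vee\rho$ replace each gap coordinate $y_b$ by $\max(y_b,\rho_b)$. We call $b$ *raised* if $y_b<\rho_b$. Put $u_\rho(y)=u(y\vee\rho)$ and

$$\tilde u(x)=\sum_\alpha\chi_\alpha(x)\int u_\rho(Y(x))\,\nu_\Gamma(\rho|x)\,d\rho .$$

*A density bound.* Let $G\subset H\subset\Gamma$. Suppose that $y_H<0$, that all gap coordinates of $y$ exceed $-C\Delta$, and that the coordinates outside $H$ have density at most $C\kappa_G\Delta^{|H\setminus G|}$. Give $\rho$ density at most $C\nu_\Gamma$.

Each additional raised coordinate ranges over an interval of length at most $C\Delta$. On the event that the raised set is $H'\supset H$, the point $\tilde x=y\vee\rho$ therefore has density at most

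$$C\kappa_G\,\Delta^{|H'\setminus G|}\,\nu_{H'}(\tilde x_{H'})\le C\pi(\tilde x)\prod_{b\in H'\setminus G}\frac{\Delta}{\kappa_b}\mathbf 1_{\tilde x_b\le\ell}.\tag{18}$$

This is always at most $C\pi$. If $H'\ne G$, the integral of $|\nabla u|^2$ against it is at most $C\mathcal R(u)$.

*The $L^2$ error.* If $w$ is unimodal on an interval of length $h$, with mode $r_*$, then Cauchy–Schwarz gives

$$w(r)\,(u(r)-u(r_*))^2\le h\,\Big|\int_{r_*}^ru'^2w\Big| .$$

Integration gives a Poincaré inequality with constant $h^2$. Such inequalities tensorize, and $\pi$ is comparable to a product of unimodal weights. Hence on each box $Z\subset\Omega$ of side at most $C\Delta$ there is a constant $u_Z$ with

$$\int_Z(u-u_Z)^2\pi\le C\Delta^2\int_Z|\nabla u|^2\pi .$$

The point $Y(x)\vee\rho$ lies within $C\Delta$ of $x$. When $x$ has density $\pi$, this point has density at most $C\pi$, by (18) with $H=G$. A cover by boxes with bounded overlap now gives

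$$\iint\big(u_\rho(Y(x))-u(x)\big)^2\,\nu_\Gamma(\rho)\,\pi(x)\,d\rho\,dx\le C\Delta^2\mathcal E(u).\tag{19}$$

This proves the $L^2$ bound.

*Reduction to one chart.* Write $Y=Y(x)$ and $Y'=Y(x')$. Then

$$\begin{aligned}\tilde u(x')-\tilde u(x)={}&\sum_\alpha\int\big(u_\rho(Y')-u_\rho(Y)\big)\,\chi_\alpha(x)\nu_\Gamma(\rho|x)\,d\rho\\&+\sum_\alpha\int\big(u_\rho(Y')-u(x')\big)\big[\chi_\alpha(x')\nu_\Gamma(\rho|x')-\chi_\alpha(x)\nu_\Gamma(\rho|x)\big]\,d\rho .\end{aligned}$$

The bracket is at most $C\Delta\nu_\Gamma$ in magnitude, and $\int J\,dx\le\pi(x')$. By (19), the second line has energy at most $C\Delta^2\mathcal E(u)$. Separating it as in Lemma 2 costs a factor $1+\Delta$ and an additional $C\Delta\mathcal E(u)$.

For the first line we use Jensen's inequality and

$$\big(u_\rho(Y')-u_\rho(Y)\big)^2\le\int_0^1\big((Y'-Y)\cdot\partial u_\rho(Y_\tau)\big)^2d\tau,\qquad Y_\tau=Y+\tau(Y'-Y).\tag{20}$$

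*Moves that meet the shell.* By symmetry of $J$, suppose $x\in\Sigma_L$. Let $G$ be its type and $H=\{b:x_b\le L\Delta\}$, so that $H\supsetneq G$. Both $Y_H$ and $Y'_H$ are negative. The link set and the type of $x'$ lie in $H$.

For fixed $x_H$ and $x'_H$, the remaining coordinates are mapped to those of $Y$ and $Y'$ with Jacobians $1+O(\Delta)$. Integrate (11) over $x_H$ and $x'_H$. The remaining coordinates of $(Y,Y')$ then have joint density at most

$$C\kappa_G\,\Delta^{|H\setminus G|}\,\Delta^{|H|-n}\,\mathbf 1_{|Y'-Y|\le C\Delta}.$$

Thus $Y_\tau$ satisfies the hypothesis of (18), with $H\ne G$. By (20), these moves contribute at most $C\mathcal R(u)$. This proves the bound on $\mathcal D(\tilde u)$.

*Moves that avoid the shell.* Here $x$ and $x'$ have the same type $G$, the link set is $G$, and $Y'-Y=(0,\zeta)$. Insert (11) and (20), and use the $F$-coordinates of $y=Y_\tau$ and $\zeta$ as integration variables. Evaluate all slow factors at $\tilde x=y\vee\rho$, at a cost $1+O(\Delta)$. Also use $\chi_\alpha(x)\le\chi_\alpha(\tilde x)+C\Delta$.

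Integration over $x'_G$ gives at most one, and integration over $x_G$ gives $W_G$. Averaging over $\zeta$ gives at most

$$(1+C\Delta)\,\Delta^2\,\partial_Fu_\rho\cdot S_G\,\partial_Fu_\rho .$$

Raised sets other than $G$ contribute at most $C\mathcal R(u)$, by (18). If the raised set is $G$, then (9) bounds the quadratic expression by $|\nabla u(\tilde x)|^2$, and $\tilde x$ has density at most $(1+C\Delta)\varrho\,W_G\nu_G$. Summing over $G$ and using (17),

$$\varrho\sum_{G\subset\Gamma}W_G\nu_G=\varrho\prod_{b\in\Gamma}(1+W_b\nu_b)\le\pi\Big(1+C\sum_b\frac{\Delta}{\kappa_b}\mathbf 1_{\tilde x_b\le\ell}\Big).$$

After summation over charts, these moves contribute at most $(1+C\Delta)\mathcal E(u)+C\mathcal R(u)$. ∎

### 4. Proof of Theorem 1

Fix $t>0$ and $h$ with $\|h\|=1$. Put $\epsilon=\Delta(1+t^{-1/2})$. We may assume $\epsilon\le1$, since otherwise the operator bounds below are trivial. For a nonnegative closed form $\mathcal F$ with operator $A_{\mathcal F}$, define

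$$I[\mathcal F]=\min_\psi\big\{\|h-\psi\|^2+t\mathcal F(\psi)\big\}=1-\langle h,(1+tA_{\mathcal F})^{-1}h\rangle\le1 .$$

Write $I_j=I[\mathcal E_\Delta+jC_*\mathcal D]$ for $j=0,1,2$.

The minimizer $\psi$ for $I_1$ has $\|h-\psi\|\le1$ and $t\mathcal E_\Delta(\psi)\le1$. Using the function $\tilde\psi$ of Lemma 2 as a competitor gives

$$I[\mathcal E]\le I_1+C\epsilon.\tag{21}$$

The minimizer $u$ for $I[\mathcal E]$ satisfies $tAu=h-u$, so $t\|Au\|\le1$ and $t\mathcal E(u)\le1$. Lemma 3 gives $t\mathcal R(u)\le C\epsilon$. The stickiness cancels at this step. Using the function $\tilde u$ of Lemma 4 as a competitor gives

$$I_2\le I[\mathcal E]+C\epsilon.\tag{22}$$

Hence $I_2-I_1\le C\epsilon$.

It remains to remove $\mathcal D$. Put $B=1+tA_\Delta$, $h_0=B^{-1/2}h$ and $T=tC_*B^{-1/2}A_{\mathcal D}B^{-1/2}$. Since $\mathcal D\le\mathcal E_\Delta$, we have $0\le T\le C_*$. Also $1-I_j=\langle h_0,(1+jT)^{-1}h_0\rangle$. Therefore

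$$I_1-I_0=\Big\langle h_0,\frac{T}{1+T}h_0\Big\rangle\le(1+2C_*)\Big\langle h_0,\frac{T}{(1+T)(1+2T)}h_0\Big\rangle=(1+2C_*)(I_2-I_1).$$

Together with (21), (22) and $I_0\le I_2$, this gives $|I_0-I[\mathcal E]|\le C\epsilon$. Since $h$ is arbitrary and the resolvents are self-adjoint,

$$\big\|(1+tA_\Delta)^{-1}-(1+tA)^{-1}\big\|\le C\epsilon.\tag{23}$$

To pass to semigroups, use the identity

$$(z-tA)^{-1}-(z-tA_\Delta)^{-1}=\frac{1+tA}{z-tA}\Big[(1+tA_\Delta)^{-1}-(1+tA)^{-1}\Big]\frac{1+tA_\Delta}{z-tA_\Delta}.$$

On the contour at unit distance from $[0,\infty)$, each outer factor has norm at most $2+|z|$. Multiplying by $e^{-z}/2\pi i$ and integrating along this contour proves (6).

Finally, the min–max principle and (23) give

$$\Big|\frac1{1+t\lambda_j^\Delta}-\frac1{1+t\lambda_j}\Big|\le C\Delta(1+t^{-1/2}).$$

If $\lambda_j>0$, choosing $t=1/\lambda_j$ and enlarging $C$ gives (7). If $\lambda_j=0$, letting $t\to\infty$ gives $\lambda_j^\Delta=0$. ∎
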